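\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\R}{\mathbb R}
\renewcommand{\mid}{\::\:}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Peano's theorem without local convexity]
{Peano's Theorem\\ without Local Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A topological vector space $X$ has the Peano property if every Cauchy
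  problem $x'=f(t,x)$, $x(t_0)=x_0$ in $X$ with continuous $f$ has a local
  solution. By theorems of Godunov, Lobanov, and Shkarin, no
  infinite-dimensional Fr\'echet space has this property. We determine all
  complete metrizable spaces that have it: they are exactly the spaces whose
  dual is finite-dimensional. In particular, Peano's theorem is true in
  $L_p[0,1]$ for $0\le p<1$. The dual is trivial iff, for every $f$, every
  continuous curve is a uniform limit of solutions with the same endpoints.
  An order continuous Banach lattice with a weak unit has the Peano property
  in its unbounded norm topology iff it has only finitely many disjoint atoms.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

For a function $x$ from an interval to a topological vector space $X$, we
write
\begin{displaymath}
  \Delta x(s,t)=\frac{x(t)-x(s)}{t-s}\qquad(s\ne t).
\end{displaymath}
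The \term{derivative} $x'(t)$ is the limit of $\Delta x(s,t)$ as $s\to t$;
it is one-sided at an endpoint. A \term{solution} of $x'=f(t,x)$ is a
function which is differentiable and satisfies the equation at every point
of its interval. We say that $X$ has the \term{Peano property} if for every
open set $\Omega\subseteq\R\times X$, every continuous $f\colon\Omega\to X$,
and every $(t_0,x_0)\in\Omega$ there is a solution on a neighborhood of $t_0$
with $x(t_0)=x_0$. An \term{F-space} is a complete metrizable topological
vector space, and a \term{Fr\'echet space} is a locally convex F-space. All
spaces are real and Hausdorff, and $X^*$ is the space of continuous linear
functionals on $X$.

Peano's theorem says that finite-dimensional spaces have this property.
It was shown to fail in $c_0$ in~\cite{Die}, in Hilbert space in~\cite{Yor},
and in non-reflexive Banach spaces in~\cite{Cel}. Godunov~\cite{God} proved
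that it fails in every infinite-dimensional Banach space, and
Lobanov~\cite{Lob} and Shkarin~\cite{Shk93} extended this to every
infinite-dimensional Fr\'echet space. Some non-metrizable locally convex
spaces do have the property; see \cite{Sze,Ast,Shk04} and the
survey~\cite{LS}.

Without local convexity, the results known to us concern equations whose
right-hand side does not depend on $x$. Rolewicz noticed that the
non-constant curve $t\mapsto\chi_{[0,t]}$ has zero derivative in $L_p[0,1]$
for $p<1$, and Kalton~\cite{Kal81} found such curves in every non-zero
F-space with trivial dual. Answering a question of Popov~\cite{Pop},
Kalton~\cite{Kal96} proved that every continuous function from $[0,1]$ to a
quasi-Banach space with trivial dual has a primitive. Albiac and
Ansorena~\cite{AA} proved that this is false in every non-locally convex
quasi-Banach space with separating dual.

This leaves the problem of deciding which F-spaces have the Peano property.
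As far as we are aware, it was not known whether any infinite-dimensional
F-space has it. We solve the problem in Theorem~\ref{main}: \emph{an F-space
$X$ has the Peano property iff $X^*$ is finite-dimensional}. For Fr\'echet
spaces, this is the theorem of Godunov, Lobanov, and Shkarin. The existence
part extends Kalton's theorem from primitives to arbitrary equations, and
from quasi-Banach spaces to all F-spaces.

From now on, $X$ is a metrizable topological vector space. Its topology is
given by an \term{F-norm} $\norm{\cdot}$, which is subadditive and satisfies
$\norm{\lambda x}\le\norm{x}$ for $\abs{\lambda}\le1$; see~\cite{KPR} for
background. In particular,
\begin{equation}\label{two}
  \norm{\alpha x+\beta y}\le\norm{x}+\norm{y}
  \quad\text{for }\alpha,\beta\in[-1,1].
\end{equation}
So a convex combination of two small vectors is small, although a convex
combination of many small vectors need not be. For an $X$-valued function
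$g$ on an interval, put
\begin{displaymath}
  [g]=\sup_{s\ne t}\bignorm{\Delta g(s,t)}.
\end{displaymath}

We will need a little less than completeness. We call $X$ an \term{F-range}
if it carries a complete metrizable vector topology which is stronger than or
equal to the given one. The stronger topology is given by an F-norm
$\norm{\cdot}_1$; after adding $\norm{\cdot}$ to it, we may assume that
$\norm{\cdot}\le\norm{\cdot}_1$. Continuity and derivatives refer to
$\norm{\cdot}$ unless we say otherwise. Every F-space is an F-range, and so
is every closed subspace of an F-range.

We record two standard facts.

\begin{lemma}\label{dual}
  \begin{enumerate}
  \item\label{dual-hull} If $X^*=\{0\}$ then the convex hull of every
    neighborhood of zero is $X$.
  \item\label{dual-split} If $X^*$ is finite-dimensional then there is a
    continuous finite rank projection $P$ on $X$ such that
    $(\ker P)^*=\{0\}$.
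  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{dual-hull} The convex hull of an open set is open. A point outside
  a non-empty open convex set is separated from it by a non-zero continuous
  functional.

  \eqref{dual-split} Take a basis $\varphi_1,\dots,\varphi_n$ of $X^*$ and
  vectors $e_j$ with $\varphi_i(e_j)=\delta_{ij}$. Put
  $Px=\sum_i\varphi_i(x)e_i$. Every member of $X^*$ vanishes on $\ker P$. If
  $\psi\in(\ker P)^*$ then $x\mapsto\psi(x-Px)$ is a member of $X^*$ which
  extends $\psi$. Hence $\psi=0$.
\end{proof}

\section{Polygonal curves}

A curve $g\colon[a,b]\to X$ is \term{polygonal} if there is a partition
$a=t_0<\dots<t_k=b$ such that $g$ is affine on each \term{piece}
$J_i=[t_{i-1},t_i]$. The derivatives of $g$ on the pieces are its
\term{slopes}. Every difference quotient of $g$ is a convex combination of
slopes. A \term{loop} is a polygonal curve $y\colon[0,1]\to X$ with
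$y(0)=y(1)=0$; we write $\tilde y$ for its $1$-periodic extension to $\R$.

Let $g$ be as above, let $v_i$ be its slope on $J_i$, and let $h_i$ be the
length of $J_i$. Given loops $y_1,\dots,y_k$ and $m\in\mathbb N$, put
\begin{displaymath}
  g^{(m)}(t)=g(t)+\frac{h_i}{m}\,
  \tilde y_i\Bigl(\frac{m(t-t_{i-1})}{h_i}\Bigr)
  \quad\text{for }t\in J_i.
\end{displaymath}
We say that $g^{(m)}$ is obtained by \term{inserting} the loops into $g$ with
\term{frequency} $m$. This operation is familiar from convex
integration~\cite{Gro}.

\begin{lemma}\label{insert}
  In this notation, the following hold.
  \begin{enumerate}
  \item\label{ins-slope} $g^{(m)}$ is polygonal and agrees with $g$ at every
    $t_i$. Its slopes on $J_i$ are the vectors $v_i+w$, where $w$ is a slope
    of $y_i$.
  \item\label{ins-unif} $g^{(m)}\to g$ uniformly in every vector topology on
    $X$.
  \item\label{ins-diff} $[g^{(m)}-g]\le2\max_i[y_i]$.
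  \item\label{ins-max} If $\norm{v_i+w}\le\alpha$ for every $i$ and every $w$
    in the convex hull of the slopes of $y_i$, then
    $\limsup_m[g^{(m)}]\le\max\bigl\{[g],2\alpha\bigr\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{ins-slope} is immediate. Put $r_m=g^{(m)}-g$. The functions $mr_m$
  take values in one bounded subset of a finite-dimensional subspace. This
  gives~\eqref{ins-unif}.

  \eqref{ins-diff} Cut each $J_i$ into $m$ equal intervals. On each of them,
  $r_m$ has the same difference quotients as $y_i$, and it vanishes at the
  endpoints. Suppose that $s<t$ lie in different intervals. Let $s'$ be the
  right endpoint of the first one and $t'$ the left endpoint of the second.
  Then
  \begin{displaymath}
    r_m(t)-r_m(s)=\bigl(r_m(t)-r_m(t')\bigr)+\bigl(r_m(s')-r_m(s)\bigr).
  \end{displaymath}
  Divide by $t-s$ and apply~\eqref{two}.

  \eqref{ins-max} Let $h=\min_ih_i$. On the set where $t-s\ge h$, we have
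  $\Delta r_m(s,t)\to0$ uniformly. If $0<t-s<h$ then at most one $t_i$ lies
  between $s$ and $t$. In this case, $\Delta g^{(m)}(s,t)$ is a convex
  combination of at most two difference quotients, each taken within a single
  $J_i$. Each of these has F-norm at most $\alpha$ by~\eqref{ins-slope}, and
  we apply~\eqref{two}.
\end{proof}

When the dual is trivial, Lemma~\ref{dual}\eqref{dual-hull} yields a loop
whose slopes are all close to a given vector $v$. However, the difference
quotients of this loop may be large even when $v$ is small. The next lemma
removes this defect. It is a polygonal form of Kalton's results on curves
with zero derivative \cite{Kal81,Kal96}. We give a proof because we need it
without completeness or local boundedness.

\begin{lemma}\label{loop}
  Suppose that $X^*=\{0\}$. For every $v\in X$ and $\varepsilon>0$ there is a
  loop $y$ such that $[y]\le3\norm{v}+3\varepsilon$ and
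  $\norm{w-v}<\varepsilon$ for every slope $w$ of $y$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{dual}\eqref{dual-hull}, we can write
  $2v=\sum_{j=1}^k\lambda_ju_j$, where $\lambda_j>0$, $\sum_j\lambda_j=1$,
  and $\norm{u_j}<\varepsilon$. Let $y_0$ be the loop with slopes $u_j-2v$ on
  consecutive intervals of lengths $\lambda_j$. The convex hull of these
  slopes is compact, so there is $\delta\in(0,\frac12)$ such that
  $\norm{\delta w}<\varepsilon$ for every $w$ in it. Put
  \begin{displaymath}
    \rho=\frac{1-2\delta}{1-\delta}\in(0,1)
    \quad\text{and}\quad\alpha=\norm{v}+\varepsilon.
  \end{displaymath}

  \emph{Claim}: for every $n\ge0$ there is a polygonal curve
  $g_n\colon[0,1]\to X$ from $0$ to $v$ such that
  $[g_n]<2\alpha+\varepsilon$, and every slope of $g_n$ either equals
  $\rho^nv$ or has F-norm less than $\varepsilon$.

  Start with $g_0(t)=tv$. Suppose that $g_n$ has been found, and put
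  $\theta=\rho^n$. Insert the loop $\theta\delta y_0$ on each piece with
  slope $\theta v$, and the zero loop on the other pieces. The hypothesis of
  Lemma~\ref{insert}\eqref{ins-max} holds by the choice of $\delta$. Hence a
  sufficiently high frequency gives a curve $g$ with
  $[g]<2\alpha+\varepsilon$. Every slope of $g$ either has F-norm less than
  $\varepsilon$ or is one of the vectors
  \begin{displaymath}
    w_j=\theta v+\theta\delta(u_j-2v)
    =\delta\cdot\theta u_j+(1-\delta)\cdot\theta\rho v.
  \end{displaymath}
  The last expression shows that there is a loop with slope $\theta u_j-w_j$
  on $[0,\delta]$ and slope $\theta\rho v-w_j$ on $[\delta,1]$. Insert it on
  each piece of $g$ with slope $w_j$, and insert the zero loop on the other
  pieces. By~\eqref{two}, all points of the segment from $\theta u_j$ to
  $\theta\rho v$ have F-norm at most $\alpha$. So
  Lemma~\ref{insert}\eqref{ins-max} applies again, and a sufficiently high
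  frequency gives a curve $g_{n+1}$ with $[g_{n+1}]<2\alpha+\varepsilon$. The
  new slopes are $\theta u_j$ and $\rho^{n+1}v$. This proves the claim.

  Choose $n$ with $\norm{\rho^nv}<\varepsilon$ and put $y(t)=tv-g_n(t)$. The
  slopes of $y$ are as required, and
  $[y]\le\norm{v}+2\alpha+\varepsilon=3\norm{v}+3\varepsilon$.
\end{proof}

\section{Finite-dimensional duals and existence}

In this section, $X$ is an F-range with finite-dimensional dual. Let $P$ be
as in Lemma~\ref{dual}\eqref{dual-split}. Put $Qx=x-Px$, $E=PX$, and $Z=QX$.
Then $Z$ is an F-range with trivial dual. We fix a norm $\abs{\cdot}$ on $E$.

We also fix an interval $I=[a,b]$, a vector $u_0\in E$, a continuous curve
$c\colon I\to Z$, and numbers $M\ge0$ and $\varepsilon>0$. Let $K$ be the
closed ball in $E$ with center $u_0$ and radius $M(b-a)$. Consider the closed
set
\begin{displaymath}
  T=\bigl\{(t,e+z)\mid t\in I,\ e\in K,\ z\in Z,\
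  \norm{z-c(t)}\le\varepsilon\bigr\}
\end{displaymath}
and a continuous function $f\colon T\to X$. Let $\mathcal U$ be the set of
all $M$-Lipschitz curves $u\colon I\to E$ with $u(a)=u_0$. These curves take
values in $K$, and $\mathcal U$ is compact in the topology of uniform
convergence.

With $x=u+z$, the equation $x'=f(t,x)$ becomes the system
\begin{displaymath}
  u'=Pf(t,u+z),\qquad z'=Qf(t,u+z).
\end{displaymath}
We first solve the second equation for all $u\in\mathcal U$ at once. Our
solution need not depend continuously on $u$, so we cannot finish with a
fixed point theorem. Instead, we make it depend only on the past of $u$. A
map $\Phi\colon\mathcal U\to C(I,Z)$ is \term{causal} if, for every $t\in I$,
the equality $u=\bar u$ on $[a,t]$ implies $\Phi u=\Phi\bar u$ on $[a,t]$.

\begin{proposition}\label{causal}
  There is a causal map $\Phi\colon\mathcal U\to C(I,Z)$ such that:
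  \begin{enumerate}
  \item\label{c-tube} each $\Phi u$ agrees with $c$ at $a$ and $b$, and
    $\bignorm{\Phi u(t)-c(t)}\le\varepsilon$ on $I$;
  \item\label{c-comp} $\Phi(\mathcal U)$ is relatively compact in the
    topology of uniform convergence;
  \item\label{c-der} as $\abs{s-t}\to0$, uniformly in $u\in\mathcal U$ and in
    $s,t\in I$,
    \begin{displaymath}
      \Delta(\Phi u)(s,t)-Qf\bigl(t,u(t)+\Phi u(t)\bigr)\to0.
    \end{displaymath}
  \end{enumerate}
\end{proposition}

\begin{proof}
  By~\eqref{two} and uniform continuity, a sufficiently fine polygonal
  interpolant $c_0$ of $c$ satisfies $\norm{c_0(t)-c(t)}\le\varepsilon/2$ on
  $I$. Put $\Phi_0u=c_0$ for all $u$. We will construct causal maps $\Phi_n$,
  each having as its range a finite set of polygonal curves from $c(a)$ to
  $c(b)$, so that for all $u\in\mathcal U$, $t\in I$, and $n\ge1$:
  \begin{itemize}
  \item[(a)] $\bignorm{\Phi_nu(t)-\Phi_{n-1}u(t)}_1\le2^{-n-1}\varepsilon$;
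  \item[(b)] each one-sided derivative of $\Phi_nu$ at $t$ is within
    $2^{-n}$ of the vector $Qf\bigl(t,u(t)+\Phi_nu(t)\bigr)$;
  \item[(c)] $[\Phi_nu-\Phi_{n-1}u]\le15\cdot2^{-n}$, provided that $n\ge2$.
  \end{itemize}
  Condition (a) keeps the points $\bigl(t,u(t)+\Phi_nu(t)\bigr)$ in $T$, so
  that (b) makes sense.

  \emph{Step 1: the construction.} Suppose that $\Phi_{n-1}$ has been
  defined. Let $\mathcal F$ be its range and put $\eta=2^{-n-2}$. The set
  \begin{displaymath}
    C=\bigl\{\bigl(t,e+z(t)\bigr)\mid t\in I,\ e\in K,\ z\in\mathcal F\bigr\}
  \end{displaymath}
  is a compact subset of $T$. Hence there is $\delta>0$ such that
  \begin{equation}\label{osc}
    \bignorm{Qf(t,x)-Qf(\bar t,\bar x)}\le2\eta
  \end{equation}
  whenever $(t,x)\in C$, $(\bar t,\bar x)\in T$, $\abs{t-\bar t}\le\delta$,
  and $\norm{x-\bar x}\le2\delta$. Fix a finite $\eta$-net $W\subseteq Z$ for
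  $Qf(C)$ and enumerate it.

  The curves $u+z$ with $u\in\mathcal U$ and $z\in\mathcal F$ are
  equicontinuous. So we can choose a partition $a=t_0<\dots<t_k=b$ of mesh at
  most $\delta$ such that on each $J_i=[t_{i-1},t_i]$ all these curves have
  oscillation at most $\delta$, and all members of $\mathcal F$ are affine.

  Take $u\in\mathcal U$ and put $z=\Phi_{n-1}u$. For each $i$, let $w_i$ be
  the first element of $W$ which is within $\eta$ of
  \begin{displaymath}
    p_i=Qf\bigl(t_{i-1},u(t_{i-1})+z(t_{i-1})\bigr),
  \end{displaymath}
  and let $v_i$ be $w_i$ minus the slope of $z$ on $J_i$. As $u$ and $i$
  vary, only finitely many vectors $v_i$ occur. For each such vector $v$, use
  Lemma~\ref{loop} in $Z$ to fix a loop $y_v$ whose slopes are within $\eta$
  of $v$ and which satisfies $[y_v]\le3\norm{v}+3\eta$. Define $\Phi_nu$ by
  inserting $y_{v_1},\dots,y_{v_k}$ into $z$. We use the same frequency for
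  all $u$. There are only finitely many cases, so by
  Lemma~\ref{insert}\eqref{ins-unif} we can take it so high that
  \begin{displaymath}
    \bignorm{\Phi_nu(t)-z(t)}_1\le\min\{\delta,2^{-n-1}\varepsilon\}
  \end{displaymath}
  for all $u$ and $t$. Then $\Phi_n$ has finite range, the endpoints are
  unchanged, and (a) holds.

  \emph{Step 2: the remaining properties of $\Phi_n$.} Suppose that
  $u=\bar u$ on $[a,t]$. Then $\Phi_{n-1}u=\Phi_{n-1}\bar u$ on $[a,t]$. If
  $t_{i-1}<t$ then these two curves agree on a non-trivial part of $J_i$, and
  hence on all of $J_i$. For such $i$, the curves $u$ and $\bar u$ produce
  the same $p_i$, $w_i$, and $v_i$. Therefore, $\Phi_n$ is causal.

  The slopes of $\Phi_nu$ on $J_i$ are within $\eta$ of $w_i$, hence within
  $2\eta$ of $p_i$. By~\eqref{osc}, $p_i$ is within $2\eta$ of
  $Qf\bigl(t,u(t)+\Phi_nu(t)\bigr)$ for every $t\in J_i$. Since
  $4\eta=2^{-n}$, we get (b).

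  Let $n\ge2$. Condition (b) for $\Phi_{n-1}$ at $t_{i-1}$ gives
  $\norm{v_i}\le\eta+2^{-n+1}=9\eta$. Thus $[y_{v_i}]\le30\eta$, and
  Lemma~\ref{insert}\eqref{ins-diff} yields $[\Phi_nu-z]\le60\eta$. This
  is~(c).

  \emph{Step 3: the limit.} By (a), the union of the ranges of all the
  $\Phi_n$ is totally bounded in the complete metric space of continuous
  curves from $I$ to $\bigl(Z,\norm{\cdot}_1\bigr)$. Its closure $\mathcal Z$
  is compact there, and therefore also in $C(I,Z)$. Again by (a), $\Phi_nu$
  converges to some $\Phi u\in\mathcal Z$, uniformly in $u$. The map $\Phi$
  is causal and satisfies \eqref{c-tube} and~\eqref{c-comp}.

  Put $G_u(t)=Qf\bigl(t,u(t)+\Phi u(t)\bigr)$. The points
  $\bigl(t,e+z(t)\bigr)$ with $t\in I$, $e\in K$, and $z\in\mathcal Z$ form a
  compact subset of $T$, on which $Qf$ is uniformly continuous. It follows
  that the functions $G_u$ are equicontinuous and that
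  \begin{displaymath}
    \gamma_n:=\sup_{u,t}\bignorm{Qf\bigl(t,u(t)+\Phi_nu(t)\bigr)-G_u(t)}\to0.
  \end{displaymath}
  Fix $n\ge1$. Summing (c), we get $[\Phi u-\Phi_nu]\le15\cdot2^{-n}$.
  Suppose that $\abs{s-t}$ is less than the length of every piece of each of
  the finitely many curves $\Phi_nu$. Then $\Delta(\Phi_nu)(s,t)$ is a convex
  combination of a one-sided derivative at $s$ and a one-sided derivative at
  $t$. Now (b) and~\eqref{two} give
  \begin{displaymath}
    \bignorm{\Delta(\Phi u)(s,t)-G_u(t)}
    \le17\cdot2^{-n}+2\gamma_n+\bignorm{G_u(s)-G_u(t)}.
  \end{displaymath}
  Taking $n$ large and then $\abs{s-t}$ small, we obtain~\eqref{c-der}.
\end{proof}

The first equation can now be solved by Tonelli's method of delays.

\begin{theorem}\label{exist}
  Suppose that $\abs{Pf}\le M$ on $T$. Then $x'=f(t,x)$ has a solution on
  $I$, with graph in $T$, such that $x(a)=u_0+c(a)$ and $Qx(b)=c(b)$.
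\end{theorem}

\begin{proof}
  Let $\Phi$ be as in Proposition~\ref{causal}. For $n\in\mathbb N$, define
  $S_n\colon\mathcal U\to\mathcal U$ by
  \begin{displaymath}
    S_nu(t)=u_0+\int_a^{\max\{a,\,t-1/n\}}Pf\bigl(s,u(s)+\Phi u(s)\bigr)\,ds;
  \end{displaymath}
  the integral is taken in the finite-dimensional space $E$. If $u=\bar u$ on
  $[a,t]$ then, by causality, $S_nu=S_n\bar u$ on $I\cap[a,t+\frac1n]$. Any
  two members of $\mathcal U$ agree at $a$. Hence $S_n^ku$ and $S_n^{k+1}u$
  agree on $I\cap[a,a+\frac kn]$ for every $u$ and $k$. Taking $k$ large, we
  obtain a fixed point $u_n$ of $S_n$.

  By compactness of $\mathcal U$ and Proposition~\ref{causal}\eqref{c-comp},
  there is a subsequence along which $u_n\to u$ and $\Phi u_n\to z$
  uniformly. Put $x=u+z$. The graph of $x$ lies in $T$, and $x$ satisfies the
  conditions at $a$ and $b$. Passing to the limit in $u_n=S_nu_n$ by
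  dominated convergence, we get
  \begin{displaymath}
    u(t)=u_0+\int_a^tPf\bigl(s,x(s)\bigr)\,ds,
  \end{displaymath}
  so that $u'=Pf(t,x)$. Let $\eta>0$. By
  Proposition~\ref{causal}\eqref{c-der}, there is $h>0$ such that
  \begin{displaymath}
    \bignorm{\Delta(\Phi u_n)(s,t)-Qf\bigl(t,u_n(t)+\Phi u_n(t)\bigr)}\le\eta
  \end{displaymath}
  for all $n$ whenever $0<\abs{s-t}<h$. For such $s$ and $t$, passing to the
  limit gives $\bignorm{\Delta z(s,t)-Qf(t,x(t))}\le\eta$. Hence
  $z'=Qf(t,x)$.
\end{proof}

\begin{corollary}\label{local}
  Every F-range with finite-dimensional dual has the Peano property.
\end{corollary}

\begin{proof}
  Let $f$ be continuous on an open set $\Omega$ containing $(t_0,x_0)$. Take
  $a=t_0$, $u_0=Px_0$, $c\equiv Qx_0$, and $M=\abs{Pf(t_0,x_0)}+1$. If $b-a$
  and $\varepsilon$ are small then $T\subseteq\Omega$ and $\abs{Pf}\le M$ on
  $T$. Theorem~\ref{exist} gives a solution to the right of $t_0$. Reversing
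  time gives one to the left. Both have derivative $f(t_0,x_0)$ at $t_0$, so
  together they form a solution.
\end{proof}

When $E=\{0\}$, the bound on $Pf$ is vacuous, and solutions can follow any
prescribed curve.

\begin{corollary}\label{dense}
  The following are equivalent for every F-range $X$.
  \begin{enumerate}
  \item\label{d-dual} $X^*=\{0\}$;
  \item\label{d-sol} Whenever $\Omega\subseteq\R\times X$ is open,
    $f\colon\Omega\to X$ is continuous, and $c\colon[a,b]\to X$ is a
    continuous curve with graph in $\Omega$, the curve $c$ is a uniform limit
    of solutions of $x'=f(t,x)$ with $x(a)=c(a)$ and $x(b)=c(b)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  \eqref{d-dual}$\Rightarrow$\eqref{d-sol} The graph of $c$ is compact, so
  $T\subseteq\Omega$ for all small $\varepsilon$. Apply Theorem~\ref{exist}
  with $P=0$.

  \eqref{d-sol}$\Rightarrow$\eqref{d-dual} Given $v\in X$, take $f=0$ and
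  $c(t)=tv$ on $[0,1]$. We get a curve $x$ from $0$ to $v$ with $x'=0$. For
  every $\varphi\in X^*$ the function $\varphi\circ x$ is constant, so
  $\varphi(v)=0$.
\end{proof}

\begin{example}
  The space $L_0[0,1]$, with the topology of convergence in measure, has
  trivial dual, and $x\mapsto1+x^2$ is continuous on it. Apply
  Corollary~\ref{dense} with $c=0$ on each interval $[k,k+1]$. It follows
  that $x'=1+x^2$, $x(0)=0$ has a solution on all of $\R$ which never leaves
  a prescribed neighborhood of zero. The scalar solution $\tan t$ blows up at
  $\pi/2$.
\end{example}

\section{Infinite-dimensional duals and non-existence}

In this section, $X$ is any metrizable topological vector space. For
$n\ge1$, put
\begin{displaymath}
  t_n=2^{-n},\qquad I_n=[t_{n+1},t_n],\qquad
  V_n=\bigl\{x\in X\mid\norm{x}<2^{-n}\bigr\}.
\end{displaymath}
The \term{tent} over an interval is the function which vanishes outside its
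interior, equals $1$ at its midpoint, and is affine on both halves. We write
$\beta_n$ for the tent over $I_n$. The length of $I_n$ is $t_{n+1}$, and the
integral of $\beta_n$ is $t_{n+2}$.

As in~\cite{Kal96}, the \term{core} of $X$ is its largest subspace with
trivial dual. It exists and is closed, because the closed span of all
subspaces with trivial dual again has trivial dual. The next two lemmas adapt
ideas used for quasi-Banach spaces in \cite{Kal96,AA}.

\begin{lemma}\label{core}
  Let $N$ be the core of $X$. Then every curve in $X/N$ with zero derivative
  is constant.
\end{lemma}

\begin{proof}
  Let $y$ be such a curve, and let $L$ be the span of all the vectors
  $y(t)-y(s)$. If $\varphi\in L^*$ then
  $t\mapsto\varphi\bigl(y(t)-y(s)\bigr)$ has zero derivative, so $\varphi=0$.
  Thus $L^*=\{0\}$. Let $q\colon X\to X/N$ be the quotient map. A continuous
  functional on $q^{-1}(L)$ vanishes on $N$. Since $q$ maps $q^{-1}(L)$
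  openly onto $L$, the functional factors through a member of $L^*$, so it is
  zero. Hence $q^{-1}(L)\subseteq N$ and $L=\{0\}$.
\end{proof}

\begin{lemma}\label{primitive}
  Let $N$ be a closed subspace of $X$ such that every curve in $Y=X/N$ with
  zero derivative is constant. If $Y$ is not a Fr\'echet space then there is
  a continuous $f\colon\R\to X$ which has no primitive on any interval
  $[0,\delta]$.
\end{lemma}

\begin{proof}
  Let $q$ be the quotient map; the sets $q(V_n)$ form a base of zero
  neighborhoods in $Y$. Consider any sequence $(y_n)$ such that $y_n$ is in
  the convex hull of $q(V_n)$. Write $y_n=\sum_j\lambda_{n,j}\,qx_{n,j}$ as a
  convex combination with $x_{n,j}\in V_n$ and $\lambda_{n,j}>0$. Divide
  $I_n$ into intervals of lengths $\lambda_{n,j}t_{n+1}$. On the $j$-th of
  them, let $f$ be $x_{n,j}$ times the tent over it. Put $f=0$ outside
  $\bigcup_nI_n$. Then $f$ is continuous because $f(I_n)\subseteq V_n$.

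  Suppose that $x'=f$ on $[0,\delta]$, and put $y=qx$. On $I_n$, the function
  $qf$ takes values in a finite-dimensional space, where it has an ordinary
  primitive. By assumption, this primitive differs from $y$ by a constant.
  Hence, for all large $n$,
  \begin{equation}\label{increment}
    y(t_n)-y(t_{n+1})=t_{n+2}\,y_n.
  \end{equation}
  Since $y$ is continuous at $0$, the series $\sum_nt_{n+2}\,y_n$ converges
  in $Y$. Since $y'(0)=0$, \eqref{increment} also gives
  \begin{displaymath}
    y_n=4\Delta y(0,t_n)-2\Delta y(0,t_{n+1})\to0.
  \end{displaymath}

  It remains to choose $(y_n)$ so that one of these two conclusions fails. If
  $Y$ is not locally convex then some neighborhood of zero contains none of
  the convex hulls of the sets $q(V_n)$; choose every $y_n$ outside this
  neighborhood. If $Y$ is not complete, take a Cauchy sequence $(z_n)$ with
  no limit. Passing to a subsequence, we may assume that
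  $z_{n+1}-z_n=t_{n+2}\,y_n$ with $y_n\in q(V_n)$. Then the series diverges.
\end{proof}

Now suppose that the quotient by the core is an infinite-dimensional
Fr\'echet space. Between Banach spaces, a counterexample can be lifted from a
quotient by the Bartle--Graves theorem; see \cite[Lemma~4]{HJ}. That theorem
is not available here. We therefore construct an equation whose right-hand
side only involves polygonal paths, which can be lifted vertex by vertex. We
use two classical facts. Every infinite-dimensional Banach space contains a
normalized basic sequence \cite[Theorem~1.a.5]{LT}. Every non-normable
Fr\'echet space admits a continuous linear map onto $\R^{\mathbb N}$; this is
Eidelheit's theorem~\cite{Eid}.

\begin{lemma}\label{rays}
  Suppose that $X$ has an infinite-dimensional Fr\'echet quotient. Then there
  are a Banach space $F$, continuous linear maps $A_n\colon X\to F$, and
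  continuous maps $\Gamma_n\colon[0,\infty)\to V_n$, where $n\ge1$, such that
  \begin{enumerate}
  \item\label{r-zero} $A_m\Gamma_n=0$ whenever $m\ne n$;
  \item\label{r-emb} $A_n\Gamma_n$ is a homeomorphism of $[0,\infty)$ onto a
    closed subset of $F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $q\colon X\to Y$ be the quotient map. We will choose vectors
  $x_{n,k}\in V_{n+1}$ for $k\ge0$ and let $\Gamma_n$ be affine on each
  $[k,k+1]$, with $\Gamma_n(k)=x_{n,k}$. Then $\Gamma_n$ takes values in
  $V_n$ by~\eqref{two}.

  Suppose that $Y$ is not normable. Take a continuous linear surjection
  $R\colon Y\to\R^{\mathbb N}$. It is open, so $Rq(V_{n+1})$ is a
  neighborhood of zero in $\R^{\mathbb N}$. Hence this set contains the
  coordinate axis $\R e_j$ for all large $j$. Choose distinct indices $j_n$
  and vectors $x_{n,k}\in V_{n+1}$ with $Rqx_{n,k}=ke_{j_n}$. Let $F=\R$, and
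  let $A_nx$ be the $j_n$-th coordinate of $Rqx$. Then \eqref{r-zero} holds
  and $A_n\Gamma_n(s)=s$.

  Suppose that $Y$ is a Banach space. Index a normalized basic sequence in
  $Y$ as $(e_{n,k})$. Its coordinate functionals extend to a bounded family
  $(\varphi_{n,k})$ in $Y^*$. Let $F=\ell_\infty$ and
  $A_nx=\bigl(\varphi_{n,k}(qx)\bigr)_k$. Since $q$ is open, there are
  $\delta_n>0$ and $x_{n,k}\in V_{n+1}$ with $qx_{n,k}=\delta_ne_{n,k}$ for
  all $k$. Again, \eqref{r-zero} holds. The path $A_n\Gamma_n$ joins
  consecutive unit vectors of $\ell_\infty$, multiplied by $\delta_n$. It is
  continuous and one-to-one, and its values at $s$ and $s'$ are at least
  $\delta_n/2$ apart when $\abs{s-s'}\ge2$. This gives~\eqref{r-emb}.
\end{proof}

\begin{theorem}\label{nonexist}
  Let $X$ be a metrizable topological vector space with infinite-dimensional
  dual. There is a continuous $f\colon\R\times X\to X$ such that the problem
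  $x'=f(t,x)$, $x(0)=0$ has no solution on any interval $[0,\delta]$.
\end{theorem}

\begin{proof}
  Let $N$ be the core of $X$. All members of $X^*$ vanish on $N$, so $X/N$ is
  infinite-dimensional. By Lemmas~\ref{core} and~\ref{primitive}, we may
  assume that $X/N$ is a Fr\'echet space. Let $F$, $A_n$, and $\Gamma_n$ be
  as in Lemma~\ref{rays}. By Tietze's theorem, there are continuous functions
  $r_n\colon F\to[0,\infty)$ such that
  \begin{equation}\label{read}
    r_n\bigl(t_{n+2}\,A_n\Gamma_n(s)\bigr)=s\quad\text{for all }s\ge0.
  \end{equation}
  Put
  \begin{displaymath}
    f(t,x)=\sum_{n=1}^\infty\beta_n(t)\,
    \Gamma_n\bigl(1+r_{n+1}(A_{n+1}x)\bigr).
  \end{displaymath}
  At each point, at most one term is non-zero. The $n$-th term is continuous
  and takes values in $V_n$. Hence the series converges uniformly and $f$ is
  continuous.

  Suppose that $x$ is a solution on $[0,t_m]$ with $x(0)=0$. For $n\ge m$,
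  put $s_n=r_n\bigl(A_nx(t_n)\bigr)$. By Lemma~\ref{rays}\eqref{r-zero}, the
  $F$-valued function $A_nx$ has zero derivative outside the interior of
  $I_n$. Therefore, $A_nx(t_{n+1})=0$. For the same reason, $A_{n+1}x$ is
  constant on $I_n$, where it equals $A_{n+1}x(t_{n+1})$. It follows that
  \begin{displaymath}
    (A_nx)'(t)=\beta_n(t)\,A_n\Gamma_n(1+s_{n+1})\quad\text{for }t\in I_n.
  \end{displaymath}
  Integrating in $F$, we get $A_nx(t_n)=t_{n+2}\,A_n\Gamma_n(1+s_{n+1})$. Now
  \eqref{read} yields $s_n=1+s_{n+1}$. Hence $s_m=k+s_{m+k}\ge k$ for every
  $k$, which is impossible.
\end{proof}

\section{Spaces with the Peano property}

We can now put the two halves together.

\begin{theorem}\label{main}
  Let $X$ be an F-space or, more generally, an F-range. The following are
  equivalent.
  \begin{enumerate}
  \item\label{m-peano} $X$ has the Peano property;
  \item\label{m-auto} For every continuous $g\colon X\to X$, the problem
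    $x'=g(x)$, $x(0)=0$ has a solution on some interval $[0,\delta]$;
  \item\label{m-dual} $X^*$ is finite-dimensional.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \eqref{m-dual}$\Rightarrow$\eqref{m-peano} is Corollary~\ref{local}, and
  \eqref{m-auto} is a special case of~\eqref{m-peano}.

  \eqref{m-auto}$\Rightarrow$\eqref{m-dual} Suppose that $X^*$ is
  infinite-dimensional. Choose $\varphi\in X^*$ and $e\in X$ with
  $\varphi(e)=1$. The space $H=\ker\varphi$ has infinite-dimensional dual.
  Let $f\colon\R\times H\to H$ be given by Theorem~\ref{nonexist}, and put
  $g(te+h)=e+f(t,h)$ for $t\in\R$ and $h\in H$. A solution of $x'=g(x)$,
  $x(0)=0$ would have the form $x(t)=te+h(t)$, where $h'=f(t,h)$ and
  $h(0)=0$. There is no such $h$.
\end{proof}

\begin{corollary}
  Let $\mu$ be a finite measure and $0\le p<1$. Then $L_p(\mu)$ has the Peano
  property iff $\mu$ has only finitely many atoms, up to null sets.
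\end{corollary}

\begin{proof}
  The summand of $L_p(\mu)$ corresponding to the non-atomic part of $\mu$ has
  trivial dual; see~\cite{KPR}. Evaluations at distinct atoms are linearly
  independent continuous functionals.
\end{proof}

Every quotient of $L_p[0,1]$, $0\le p<1$, has the Peano property as well. The
space $\ell_p$ and the Hardy space $H_p$, $0<p<1$, do not.

Metrizability is needed in Theorem~\ref{nonexist}: a reflexive Banach space
has the Peano property in its weak topology~\cite{Sze}. The next example
shows that Corollary~\ref{local} needs some form of completeness.

\begin{example}
  Let $X$ be the space of dyadic step functions in $L_0[0,1]$. It is a dense
  proper subspace, so it is incomplete and has trivial dual. We claim that
  every curve $y\colon[a,b]\to X$ with zero derivative is constant.

  Suppose not. Then the closed set $D$ of points at which $y$ is not locally
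  constant is non-empty. The space $X$ is a countable union of
  finite-dimensional subspaces. By Baire's theorem, there is a relatively
  open interval $J$ meeting $D$ such that $y(J\cap D)$ lies in one of these
  subspaces. The curve is constant on each component of $J\setminus D$, and
  each such component has an endpoint in $J\cap D$. So $y(J)$ lies in the
  same finite-dimensional subspace. Then $y$ is constant on $J$, although $J$
  meets $D$. This proves the claim.

  By Lemma~\ref{primitive} with $N=\{0\}$, the space $X$ fails the Peano
  property.
\end{example}

\subsection*{Banach lattices}
Natural examples of incomplete F-ranges come from Banach lattices. In the
\term{unbounded norm topology}, or \term{un-topology}, a net $(x_\alpha)$ in a
Banach lattice tends to zero when $\abs{x_\alpha}\wedge u$ tends to zero in
norm for each $u\ge0$. We use three results of~\cite{KMT}. This topology is
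metrizable iff the lattice has a quasi-interior point (Theorem~3.2 there). It
induces on every projection band the un-topology of that band (Theorem~4.3).
An order continuous Banach lattice without atoms has no non-zero
un-continuous functionals (Corollary~5.4).

\begin{corollary}
  Let $X$ be an order continuous Banach lattice with a weak unit. Then $X$
  has the Peano property in its un-topology iff every family of pairwise
  disjoint atoms in $X$ is finite.
\end{corollary}

\begin{proof}
  By order continuity, the weak unit is a quasi-interior point. So the
  un-topology is metrizable. It is weaker than the norm topology, so it makes
  $X$ an F-range. For each atom $a$, the coordinate functional $f_a$ is
  un-continuous, because
  $\min\bigl\{\abs{f_a(x)},1\bigr\}\,a\le\abs{x}\wedge a$. Thus, infinitely
  many disjoint atoms give an infinite-dimensional dual. Otherwise, $X$ is
  the direct sum of a finite-dimensional band and a band without atoms. Every
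  un-continuous functional vanishes on the latter, so the dual is
  finite-dimensional. Now apply Theorem~\ref{main}.
\end{proof}

For instance, $L_2[0,1]$ fails the Peano property in its norm topology, but
has it in the topology of convergence in measure.

\begin{question}
  Does every complete topological vector space with trivial dual, metrizable
  or not, have the Peano property?
\end{question}

\begin{thebibliography}{WWWW}

\bibitem[AA12]{AA}
F.~Albiac and J.L.~Ansorena,
On a problem posed by M.M.~Popov,
\emph{Studia Math.}, 211, 2012, 247--258.

\bibitem[Ast82]{Ast}
K.~Astala,
On Peano's theorem in locally convex spaces,
\emph{Studia Math.}, 73, 1982, 213--223.

\bibitem[Cel72]{Cel}
A.~Cellina,
On the nonexistence of solutions of differential equations in nonreflexive
spaces,
\emph{Bull.\ Amer.\ Math.\ Soc.}, 78, 1972, 1069--1072.

\bibitem[Die50]{Die}
J.~Dieudonn\'e,
Deux exemples singuliers d'\'equations diff\'erentielles,
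\emph{Acta Sci.\ Math.\ (Szeged)}, 12, 1950, 38--40.

\bibitem[Eid36]{Eid}
M.~Eidelheit,
Zur Theorie der Systeme linearer Gleichungen,
\emph{Studia Math.}, 6, 1936, 139--148.

\bibitem[God75]{God}
A.N.~Godunov,
Peano's theorem in Banach spaces,
\emph{Funct.\ Anal.\ Appl.}, 9, 1975, 53--55.

\bibitem[Gro86]{Gro}
M.~Gromov,
\emph{Partial differential relations},
Springer-Verlag, Berlin, 1986.

\bibitem[HJ10]{HJ}
P.~H\'ajek and M.~Johanis,
On Peano's theorem in Banach spaces,
\emph{J.\ Differential Equations}, 249, 2010, 3342--3351. arXiv:0911.4860.

\bibitem[Kal81]{Kal81}
N.J.~Kalton,
Curves with zero derivative in F-spaces,
\emph{Glasgow Math.\ J.}, 22, 1981, 19--29.

\bibitem[Kal96]{Kal96}
N.J.~Kalton,
The existence of primitives for continuous functions in a quasi-Banach space,
\emph{Atti Sem.\ Mat.\ Fis.\ Univ.\ Modena}, 44, 1996, 113--117.
arXiv:math/9408206.

\bibitem[KPR84]{KPR}
N.J.~Kalton, N.T.~Peck, and J.W.~Roberts,
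\emph{An F-space sampler},
Cambridge University Press, Cambridge, 1984.

\bibitem[KMT17]{KMT}
M.~Kandi\'c, M.A.A.~Marabeh, and V.G.~Troitsky,
Unbounded norm topology in Banach lattices,
\emph{J.\ Math.\ Anal.\ Appl.}, 451, 2017, 259--279.

\bibitem[LT77]{LT}
J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach spaces.~I},
Springer-Verlag, Berlin, 1977.

\bibitem[Lob94]{Lob}
S.G.~Lobanov,
Peano's theorem is false for any infinite-dimensional Fr\'echet space,
\emph{Russian Acad.\ Sci.\ Sb.\ Math.}, 78(1), 1994, 211--214.

\bibitem[LS94]{LS}
S.G.~Lobanov and O.G.~Smolyanov,
Ordinary differential equations in locally convex spaces,
\emph{Russian Math.\ Surveys}, 49(3), 1994, 97--175.

\bibitem[Pop94]{Pop}
M.M.~Popov,
On integrability in F-spaces,
\emph{Studia Math.}, 110(3), 1994, 205--220.

\bibitem[Shk93]{Shk93}
S.A.~Shkarin,
Peano's theorem in infinite-dimensional Fr\'echet spaces is invalid,
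\emph{Funct.\ Anal.\ Appl.}, 27, 1993, 149--151.

\bibitem[Shk04]{Shk04}
S.A.~Shkarin,
On weak and strong Peano theorems,
\emph{Russ.\ J.\ Math.\ Phys.}, 11(1), 2004, 77--80.

\bibitem[Sze71]{Sze}
A.~Sz\'ep,
Existence theorem for weak solutions of ordinary differential equations in
reflexive Banach spaces,
\emph{Studia Sci.\ Math.\ Hungar.}, 6, 1971, 197--203.

\bibitem[Yor70]{Yor}
J.A.~Yorke,
A continuous differential equation in Hilbert space without existence,
\emph{Funkcial.\ Ekvac.}, 13, 1970, 19--21.

\end{thebibliography}
\end{document}
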